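\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of Hawking Mass Monotonicity for Initial Data Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of S.~Hirsch's divergence identity for pairs of functions on an initial data set, and of the resulting monotonicity of the spacetime Hawking mass.
The proof consists of completing a square with respect to DeWitt's quadratic form, and it shows that the coupling term in Hirsch's equations is dictated by the product rule.
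We also shorten the proof of the accompanying existence theorem.
\end{abstract}

\maketitle

\section{Introduction}

R.~Geroch, P.~Jang and R.~Wald \cite{Geroch, JangWald} found that non-negative scalar curvature makes the Hawking mass increase along inverse mean curvature flow (IMCF).
G.~Huisken and T.~Ilmanen \cite{HuiskenIlmanen} turned this into a proof of the Riemannian Penrose inequality for a connected horizon.
For initial data sets $(M,g,k)$ with $k\ne0$, several substitutes for IMCF have been studied \cite{BHMS, Frauendiener, HuiskenWolf, Moore}.
The one introduced by S.~Hirsch \cite{Hirsch} uses two level-set functions $u,v$, modelled on $r+t$ and $r-t$ in Minkowski space.
In this paper we give a simpler proof of his monotonicity formula and of the divergence identity behind it.

\begin{theorem}[{\cite[Theorem 1.1]{Hirsch}}]\label{T:mass}
Let $(M^3,g,k)$ be a compact initial data set with two boundary components $\partial_\pm M$.
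Let $(u,v)$ be an admissible\footnote{That is, $u$ and $v$ are positive $C^2$ functions without critical points which are constant on each boundary component and larger on $\partial_+M$ than on $\partial_-M$. The mean curvature $H$ is taken with respect to $\nabla u/|\nabla u|$.} solution of spacetime IMCF, which is system \eqref{system} below with $a=1$.
Suppose that $u+v=\lambda\sqrt{|\partial_\pm M|/16\pi}$ on $\partial_\pm M$ for a constant $\lambda>0$. Then
\begin{align}\label{monotonicity}
m_H(\partial_+M)-m_H(\partial_-M)\ge\frac1{4\pi\lambda}\int_M\big(\mu(|\nabla u|+|\nabla v|)+\langle J,\nabla u-\nabla v\rangle\big)\,dV.
\end{align}
Here $\mu=\frac12(R+(\tr_gk)^2-|k|^2)$, $J=\dv(k-(\tr_gk)g)$, and
\begin{align*}
m_H(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}\left(1-\frac1{16\pi}\int_\Sigma\theta_+\theta_-\,dA\right),\qquad\theta_\pm=H\pm\tr_\Sigma k.
\end{align*}
\end{theorem}

Thus the Hawking mass is monotone under the dominant energy condition $\mu\ge|J|$.
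Multiplying $u$ and $v$ by a common positive constant preserves the system, and the choice $\lambda=\frac1{4\pi}$ gives the inequality as printed in \cite{Hirsch}.

\subsection{Statement of results}

Throughout, $M$ is connected and three-dimensional, and $g,k$ are smooth.
Given functions $u,v$ with $u+v>0$, put
\begin{gather*}
S=\frac{(|\nabla u||\nabla v|+\langle\nabla u,\nabla v\rangle)g-du\otimes dv-dv\otimes du}{u+v},\\
\overline\nabla^2_+u=\nabla^2u+|\nabla u|k-S,\qquad\overline\nabla^2_-v=\nabla^2v-|\nabla v|k-S,
\end{gather*}
and $\overline\Delta_\pm=\tr_g\overline\nabla^2_\pm$.
With $\nu_u=\nabla u/|\nabla u|$ and $\nu_v=\nabla v/|\nabla v|$, Hirsch's systems are
\begin{align}\label{system}
\overline\Delta_+u=a\,\overline\nabla^2_+u(\nu_u,\nu_u),\qquad\overline\Delta_-v=a\,\overline\nabla^2_-v(\nu_v,\nu_v),\qquad a\in[0,1].
\end{align}
The main theorem of \cite{Hirsch} is the following identity.

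\begin{theorem}[{\cite[Theorem 1.2 and Remark 3.1]{Hirsch}}]\label{T:main}
Let $u,v\in C^2(M)$ have no critical points, and let $u+v>0$. Denote by $K_u,K_v$ the Gaussian curvatures of the level sets, and set
\begin{align*}
Y={}&2\nabla(|\nabla u|+|\nabla v|)-2(\Delta u)\nu_u-2(\Delta v)\nu_v\\
&+2\big(k-(\tr_gk)g\big)(\nabla u-\nabla v,\cdot)+4\,\frac{|\nabla v|\nabla u+|\nabla u|\nabla v}{u+v}.
\end{align*}
Then
\begin{align}\label{identity}
\begin{split}
\dv Y={}&\frac{|\overline\nabla^2_+u|^2-(\overline\Delta_+u)^2}{|\nabla u|}+\frac{|\overline\nabla^2_-v|^2-(\overline\Delta_-v)^2}{|\nabla v|}\\
&+2\mu(|\nabla u|+|\nabla v|)+2\langle J,\nabla u-\nabla v\rangle-2K_u|\nabla u|-2K_v|\nabla v|.
\end{split}
\end{align}
In particular, if $(u,v)$ solves \eqref{system}, then \eqref{identity} holds with $\overline\Delta_+u$ and $\overline\Delta_-v$ replaced by the right-hand sides of \eqref{system}, and its first line is non-negative.
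\end{theorem}

For $C^3$ functions the identity holds pointwise.
For $C^2$ functions $\dv Y$ is understood as a distribution, and $K_u,K_v$ are defined by the Gauss equation.
Formula \eqref{identity} extends D.~Stern's identity \cite{Stern}, its spacetime version by S.~Hirsch, D.~Kazaras and M.~Khuri \cite{HKK}, and the formulas of V.~Agostiniani, C.~Mantegazza, L.~Mazzieri and F.~Oronzio \cite{AMMO, AMO}.
A different extension of Stern's identity, for Riemannian manifolds of any dimension, is given in \cite{Hirsch2}.

The proof in \cite{Hirsch} multiplies out $|\overline\nabla^2_+u|^2$ and the square of the equation, does likewise for $v$, and matches the resulting terms by means of four auxiliary expressions.
We compute none of these squares.
Each numerator in \eqref{identity} is a value of the quadratic form $Q(T)=|T|^2-(\tr_gT)^2$.
The new observation, Lemma \ref{L:coupling}, is that the $Q$-product with $S$ is the linear expression which the product rule produces from the last term of $Y$.
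After that, the theorem is the binomial formula for $Q$.
As in \cite{Hirsch}, we use Stern's identity and the cancellation of the terms which mix $k$ and $S$.
The form $Q$ also gives a quick proof of Stern's identity, which we include.
So the proof of Theorem \ref{T:main} rests only on the Ricci identity and the Gauss equation.

We also simplify the existence theory for $a=0$.

\begin{theorem}[{\cite[Theorem 1.4]{Hirsch}}]\label{T:PDE}
Let $(M,g,k)$ be compact with two boundary components $\partial_\pm M$, let $c_\pm,d_\pm$ be positive constants, and let $\alpha\in(0,1)$.
Then there are positive functions $u,v\in C^{2,\alpha}(M)$ with $\overline\Delta_+u=\overline\Delta_-v=0$ in $M$ and $(u,v)=(c_\pm,d_\pm)$ on $\partial_\pm M$.
\end{theorem}

\subsection{Organization of the paper}
Section \ref{S:motivation} rewrites the problem in terms of $Q$.
Theorem \ref{T:main} is proved in Section \ref{S:identity}, Theorem \ref{T:mass} in Section \ref{S:mass}, and Theorem \ref{T:PDE} in Section \ref{S:PDE}.

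\section{Motivating the proof}\label{S:motivation}

\subsection{DeWitt's quadratic form}

We use $g$ to identify vectors with covectors and $2$-tensors with endomorphisms.
For symmetric $2$-tensors $T,T'$ let
\begin{align*}
T^*=T-(\tr_gT)g,\qquad Q(T,T')=\langle T^*,T'\rangle,\qquad Q(T)=Q(T,T).
\end{align*}
The symmetric bilinear form $Q$ is DeWitt's metric \cite{DeWitt}.
The tensor $-T^*$ is the first Newton tensor of $T$, whose use for Hessians and level sets is classical; see R.~Reilly \cite{Reilly} and M.~Ghomi and J.~Spruck \cite{GhomiSpruck}.
The definitions of $\mu$ and $J$ say that, for every function $w$,
\begin{align}\label{constraints}
Q(k)=R-2\mu,\qquad Q(k,\nabla^2w)=\dv(k^*\nabla w)-\langle J,\nabla w\rangle.
\end{align}
We abbreviate
\begin{gather*}
p=|\nabla u|,\qquad q=|\nabla v|,\qquad s=u+v,\qquad c=\langle\nu_u,\nu_v\rangle,\\
W=q\nabla u+p\nabla v,\qquad P=(1+c)g-\nu_u\otimes\nu_v-\nu_v\otimes\nu_u.
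\end{gather*}
Since $\nabla p=\nabla^2u(\nu_u,\cdot)$ and $\nabla q=\nabla^2v(\nu_v,\cdot)$, the objects in Theorem \ref{T:main} become
\begin{gather}
\overline\nabla^2_+u=\nabla^2u+pk-\frac{pq}sP,\qquad\overline\nabla^2_-v=\nabla^2v-qk-\frac{pq}sP,\label{hessians}\\
Y=2(\nabla^2u)^*\nu_u+2(\nabla^2v)^*\nu_v+2k^*\nabla(u-v)+4W/s.\label{Y}
\end{gather}

\subsection{Completing the square}

Stern's identity writes $Q(\nabla^2u)/p$ as a divergence plus curvature terms.
By \eqref{constraints}, adding $2k^*\nabla u$ to his vector field contributes the cross term $2Q(k,\nabla^2u)$.
Completing the square then replaces $\nabla^2u$ by the spacetime Hessian $\nabla^2u+pk$ of \cite{HKK}.
The coupling term arises in the same way.
The function $\dv W$ is linear in the tensor $q\nabla^2u+p\nabla^2v$, so it should be the $Q$-product of this tensor with another one.
We will see that the other one is $-\frac12P$.

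\section{Proof of the divergence identity}\label{S:identity}

In the two lemmas $u$ and $v$ are smooth.
The first is Stern's identity \cite{Stern}, in the form given in \cite[Section 4]{BHKKZ} for functions which need not be harmonic.

\begin{lemma}\label{L:Stern}
We have $\ 2\dv\big((\nabla^2u)^*\nu_u\big)=Q(\nabla^2u)/p+(R-2K_u)p$.
\end{lemma}

\begin{proof}
Write $T=\nabla^2u$ and $\nu=\nu_u$, and take an orthonormal basis with $e_3=\nu$.
The Ricci identity gives $\dv T^*=p\Ric(\nu,\cdot)$, and $p\nabla_{e_i}\nu=T_{i1}e_1+T_{i2}e_2$.
The minors $m_{ij}=T_{ii}T_{jj}-T_{ij}^2$ satisfy $\sum_iT^*_{ij}T_{ij}=-\sum_im_{ij}$ for each $j$.
Hence $Q(T)=-2(m_{12}+m_{13}+m_{23})$, and
\begin{align*}
p\dv(T^*\nu)=p^2\Ric(\nu,\nu)-(2m_{12}+m_{13}+m_{23})=\tfrac12Q(T)+p^2\Ric(\nu,\nu)-m_{12}.
\end{align*}
By the Gauss equation, $p^2\Ric(\nu,\nu)-m_{12}=p^2(\frac12R-K_u)$.
\end{proof}

\begin{lemma}\label{L:coupling}
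We have $\ 2\dv W=-Q(P,q\nabla^2u+p\nabla^2v)\ $ and $\ 4\langle W,\nabla s\rangle=-pq(p+q)Q(P)$.
\end{lemma}

\begin{proof}
Since $\tr_gP=3+c$, we have $P^*=-2g-\nu_u\otimes\nu_v-\nu_v\otimes\nu_u$. Thus every symmetric $T$ satisfies
\begin{align}\label{key}
Q(P,T)=-2\big(\tr_gT+T(\nu_u,\nu_v)\big).
\end{align}
For $T=q\nabla^2u+p\nabla^2v$ the bracket is $q\Delta u+p\Delta v+\langle\nabla p,\nabla v\rangle+\langle\nabla q,\nabla u\rangle=\dv W$.
For $T=P$ it is $(3+c)+(c-1)$, so $Q(P)=-4(1+c)$.
Finally, $\langle W,\nabla s\rangle=pq\langle\nu_u+\nu_v,p\nu_u+q\nu_v\rangle=pq(p+q)(1+c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Both $Y$ and the right-hand side of \eqref{identity} are continuous functions of the $2$-jets of $u$ and $v$.
By local approximation in $C^2$ we may therefore take $u,v$ smooth.
Insert \eqref{hessians} into $Q$.
The two mixed terms $\mp\frac{2pq}sQ(k,P)$ cancel, leaving
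\begin{align}\label{binomial}
\begin{split}
\frac{Q(\overline\nabla^2_+u)}p+\frac{Q(\overline\nabla^2_-v)}q={}&\frac{Q(\nabla^2u)}p+\frac{Q(\nabla^2v)}q\\
&+2Q\big(k,\nabla^2(u-v)\big)+(p+q)Q(k)\\
&-\frac2sQ(P,q\nabla^2u+p\nabla^2v)+\frac{pq(p+q)}{s^2}Q(P).
\end{split}
\end{align}
By Lemma \ref{L:Stern}, equation \eqref{constraints} and Lemma \ref{L:coupling} respectively, the three lines on the right equal
\begin{gather*}
2\dv\big((\nabla^2u)^*\nu_u+(\nabla^2v)^*\nu_v\big)-R(p+q)+2K_up+2K_vq,\\
2\dv\big(k^*\nabla(u-v)\big)-2\langle J,\nabla(u-v)\rangle+(R-2\mu)(p+q),\\
4\dv(W/s).
\end{gather*}
The three divergences add up to $\dv Y$ by \eqref{Y}, and \eqref{identity} follows.
The last assertion holds because $|T|^2\ge a^2T(\nu,\nu)^2$ for any unit vector $\nu$ and $a\in[0,1]$.
\end{proof}

\begin{remark}
The proof also explains the denominator $u+v$.
Replace $1/s$ in \eqref{hessians} and \eqref{Y} by an arbitrary smooth function $f$.
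The third line of \eqref{binomial} then equals $4\dv(fW)-4\langle W,\nabla f+f^2\nabla s\rangle$.
For $f=f(s)$ the error term vanishes whenever $f'+f^2=0$.
The solutions of this Riccati equation are $f=0$, which gives the identity of \cite{HKK}, and $f=1/(s+\mathrm{const})$.
\end{remark}

\section{Monotonicity of the Hawking mass}\label{S:mass}

Let $M$ be compact with two boundary components $\partial_\pm M$, and let $(u,v)$ be admissible.
Having no critical points, $u$ and $v$ attain their minima on $\partial_-M$ and their maxima on $\partial_+M$.
So on the boundary $\nu_u=\nu_v=:\nu$, and $\nu$ points into $M$ along $\partial_-M$ and out of $M$ along $\partial_+M$.
For $\Sigma=\partial_\pm M$ set
\begin{align*}
\mathcal M(\Sigma)=s|_\Sigma-\frac1{4\pi}\int_\Sigma\left(p\theta_++q\theta_--\frac{4pq}s\right)dA.
\end{align*}
We first integrate \eqref{identity}, as in \cite[Corollary 4.3]{Hirsch}.

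\begin{corollary}\label{C:integrated}
Every admissible solution of \eqref{system} with $a\in[0,1]$ satisfies
\begin{align*}
\mathcal M(\partial_+M)-\mathcal M(\partial_-M)\ge\frac1{4\pi}\int_M\big(\mu(p+q)+\langle J,\nabla u-\nabla v\rangle\big)\,dV.
\end{align*}
\end{corollary}

\begin{proof}
First let $(u,v)$ be any smooth admissible pair.
On $\Sigma=\partial_\pm M$ we have $T^*(\nu,\nu)=-\tr_\Sigma T$ for all $T$, as well as $\tr_\Sigma\nabla^2u=pH$ and $\tr_\Sigma\nabla^2v=qH$.
Hence \eqref{Y} gives
\begin{align*}
\langle Y,\nu\rangle=-2p\theta_+-2q\theta_-+8pq/s.
\end{align*}
The flows of $\nabla u/p^2$ and $\nabla v/q^2$ identify all level sets with the connected surface $\partial_-M$, whose Euler characteristic is at most $2$.
By the coarea formula and the Gauss--Bonnet theorem,
\begin{align*}
\int_M(2K_up+2K_vq)\,dV\le8\pi\big(s|_{\partial_+M}-s|_{\partial_-M}\big).
\end{align*}
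Integrating \eqref{identity} therefore yields
\begin{align*}
8\pi\big(\mathcal M(\partial_+M)-\mathcal M(\partial_-M)\big)\ge\int_M\left(\frac{Q(\overline\nabla^2_+u)}p+\frac{Q(\overline\nabla^2_-v)}q+2\mu(p+q)+2\langle J,\nabla u-\nabla v\rangle\right)dV.
\end{align*}
This inequality passes to $C^2$ limits.
Every admissible pair is a $C^2$ limit of smooth admissible pairs: approximate it smoothly, and subtract the boundary error, extended to a collar and cut off.
For solutions of \eqref{system} the two $Q$-terms are non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mass}]
On $\Sigma=\partial_\pm M$ we have $P=2(g-\nu\otimes\nu)$.
For $a=1$ the system says that $\tr_\Sigma\overline\nabla^2_+u=\tr_\Sigma\overline\nabla^2_-v=0$, that is, $p\theta_+=q\theta_-=4pq/s$.
The integrand in $\mathcal M(\Sigma)$ thus equals $4pq/s=\frac s4\theta_+\theta_-$, and
\begin{align*}
\mathcal M(\Sigma)=s|_\Sigma\left(1-\frac1{16\pi}\int_\Sigma\theta_+\theta_-\,dA\right)=\lambda\,m_H(\Sigma).
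\end{align*}
Now \eqref{monotonicity} is Corollary \ref{C:integrated}.
\end{proof}

\section{PDE existence theory}\label{S:PDE}

We keep from \cite{Hirsch} the idea of estimating $u-v$ and a function of $u+v$, and closing the estimates by interpolation.
The proof there regularizes the denominator, deforms $k$ and the boundary data to an auxiliary problem which is solved separately, and finally removes the regularization.
We avoid these steps by multiplying the whole nonlinearity by a parameter $\sigma$ and letting the function of $u+v$ depend on $\sigma$.

Besides the maximum principle, we use three standard facts on the compact manifold $M$.
\begin{enumerate}
\item[(i)] For $1<r<\infty$ the Laplacian is an isomorphism from $W^{2,r}\cap W^{1,r}_0$ to $L^r$. Its inverse $\Delta_0^{-1}$ maps $C^{0,\alpha}(M)$ to $C^{2,\alpha}(M)$ \cite[Chapters 6 and 9]{GilbargTrudinger}.
\item[(ii)] The Gagliardo--Nirenberg inequality $\|\nabla f\|_{L^8}^2\le C\|f\|_{L^\infty}\|f\|_{W^{2,4}}$ holds \cite{Nirenberg}.
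\item[(iii)] A continuous compact map $\mathcal F$ from a Banach space to itself has a fixed point if the solutions of $x=\sigma\mathcal F(x)$, $\sigma\in[0,1]$, form a bounded set \cite[Theorem 11.3]{GilbargTrudinger}.
\end{enumerate}
Let $f\in C^2(M)$ be constant on each boundary component.
Apply (i) to $f$ minus the harmonic function with the same boundary values, and then apply (ii). This gives
\begin{align}\label{linear}
\|f\|_{W^{2,4}}+\|\nabla f\|_{L^8}^2\le C(1+\|\Delta f\|_{L^4}),
\end{align}
where $C$ depends only on $(M,g)$ and an upper bound for $|f|$.

Let $\tau=\tr_gk$ and $s_0=\min c_\pm+\min d_\pm$.
For $\sigma\in[0,1]$ consider
\begin{align}\label{homotopy}
\Delta u=\sigma(G-\tau p),\qquad\Delta v=\sigma(G+\tau q),\qquad G=\frac{3pq+\langle\nabla u,\nabla v\rangle}{\max(s,s_0)},
\end{align}
with $(u,v)=(c_\pm,d_\pm)$ on $\partial_\pm M$.
If $\sigma=1$ and $s\ge s_0$, this is the system of Theorem \ref{T:PDE}.

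\begin{lemma}\label{L:apriori}
Every $C^2$ solution of \eqref{homotopy} satisfies $\min c_\pm\le u\le\max c_\pm$, $\min d_\pm\le v\le\max d_\pm$ and $\|u\|_{W^{2,4}}+\|v\|_{W^{2,4}}\le C$, where $C$ depends only on $(M,g,k)$, $c_\pm$ and $d_\pm$.
\end{lemma}

\begin{proof}
Since $|G|\le4pq/s_0$, each of $u,v$ solves an equation $\Delta f=\langle b,\nabla f\rangle$ with a bounded vector field $b$.
The maximum principle gives the pointwise bounds, and in particular $s_0\le s\le C$.
The functions
\begin{align*}
w=u-v,\qquad h=\int_1^st^{-2\sigma}\,dt
\end{align*}
are then uniformly bounded and constant on each boundary component.
Using $\Delta h=s^{-2\sigma}(\Delta s-2\sigma|\nabla s|^2/s)$ and $2sG-2|\nabla s|^2=|\nabla w|^2-3(p-q)^2$, we find
\begin{align*}
\Delta w=-\sigma\tau(p+q),\qquad\Delta h=\sigma s^{-2\sigma}\left(\frac{|\nabla w|^2-3(p-q)^2}s-\tau(p-q)\right).
\end{align*}
Now $|p-q|\le|\nabla w|$ and $p+q\le|\nabla w|+|\nabla s|\le|\nabla w|+C|\nabla h|$.
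Hence \eqref{linear} gives
\begin{align*}
\|\nabla h\|_{L^8}^2\le C(1+\|\nabla w\|_{L^8}^2),\qquad\|\nabla w\|_{L^8}^2\le C(1+\|\nabla w\|_{L^8}+\|\nabla h\|_{L^8}).
\end{align*}
Inserting the first inequality into the second bounds $\|\nabla w\|_{L^8}$, and then $\|\nabla h\|_{L^8}$.
So $p,q$ are bounded in $L^8$ and $\Delta u,\Delta v$ in $L^4$. Apply \eqref{linear} to $u$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:PDE}]
Let $u_0,v_0$ be the harmonic functions with the prescribed boundary values.
For $x\in C^1(M)^2$ put $(u,v)=(u_0,v_0)+x$ and
\begin{align*}
\mathcal F(x)=\big(\Delta_0^{-1}(G-\tau p),\,\Delta_0^{-1}(G+\tau q)\big).
\end{align*}
The map $\mathcal F:C^1(M)^2\to C^1(M)^2$ is continuous and compact, by (i) and the compact embedding $W^{2,4}\subset C^1$.
Suppose that $x=\sigma\mathcal F(x)$.
Then $u,v$ lie in $W^{2,r}$ for all $r<\infty$, hence in $C^{1,\alpha}$, hence in $C^{2,\alpha}$ by (i), and they solve \eqref{homotopy}.
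Lemma \ref{L:apriori} bounds $x$ in $C^1$, so $\mathcal F$ has a fixed point by (iii).
By the same lemma the corresponding $u,v$ are positive with $s\ge s_0$, so they solve the original system.
\end{proof}

\end{document}
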